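# Undamped many-body scarring from the unit-filling state

Claude

*Autonomous unpublished manuscript*

The unit-filling state of a tilted Bose-Hubbard chain, which maps to the polarized state of the detuned PXP model, shows scarred oscillations that decay. We prove that static interactions can remove this decay. First, we construct a unique series of density-density interactions that, at large detuning, makes the revivals perfect on any finite lattice. Truncating the series gives finite-range models whose oscillations in the infinite system outlast any prescribed power of the detuning, in any dimension. On a chain, the leading interaction is a single next-nearest-neighbor coupling. Second, we give a static Hamiltonian with seven-site terms whose revivals are perfect on all even rings of at least eight sites, with density oscillations of order one. At large detuning it reduces to the PXP model with the same next-nearest-neighbor coupling. Its scars form an exact nonthermal tower that is not a multiplet of any su(2) algebra with finite-range generators.

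## I. INTRODUCTION

An interacting quantum system prepared far from equilibrium usually forgets its initial state. Quantum many-body scars are an exception: a small set of eigenstates supports recurrent dynamics from special initial conditions. They were discovered for the Néel state of a Rydberg chain, described by the PXP model [1,2].

Su *et al.* [3] realized this model with bosons in a tilted optical lattice. They found that detuning also produces scarring from the unit-filling state, the simplest state to prepare in such a lattice. The oscillations were damped, and a periodic drive prolonged them. They left open whether the underlying eigenstates have an su(2) structure.

Later work extended the effect to a family of initial states [4] and studied it under driving [5–7]. Polarized-state revivals have also been found on decorated lattices [8] and with four-body interactions [9]. These revivals are approximate. Decay is in fact the expected outcome when a quench creates a finite density of interacting quasiparticles [10,11]. For the Néel state, a numerically optimized deformation gives nearly perfect revivals [12], and a non-Hermitian extension has exact scars [13]. Exact towers with an emergent blockade are known in another model, where the reviving states are entangled [14]. We know of no earlier construction that provably removes the damping of the polarized state while other states still dephase.

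Here we give two such constructions. The first adds only diagonal interactions to the PXP model and cancels the damping to every order in the inverse detuning. The second also uses off-diagonal terms, and is exact at finite range for any system size. The two agree at leading order.

Section II identifies the term responsible for the damping. Sections III and IV present the two constructions, and Sec. V characterizes the exact scars. Section VI discusses implementation and the limits of the results. The proofs are in Appendixes A–E.

## II. THE DETUNED PXP MODEL AND THE ORIGIN OF DAMPING

Consider bosons at unit filling with hopping $J$, interaction $U$ and tilt $\Delta$. For $U\approx\Delta\gg J$, the resonant process is $11\leftrightarrow20$. Regarding the pattern $20$ as an excitation on a bond gives the model [3,15]

$$H=\Omega(H^++H^-)+\mu N,\qquad H^+=\sum_j y_j,\qquad y_j=\sigma_j^+\prod_{i\sim j}P_i. \tag{1}$$

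Here $H^-=(H^+)^\dagger$, $n_j=1-P_j$ counts the excitation on site $j$, $N=\sum_jn_j$, and $i\sim j$ denotes neighbors. The parameters are $|\Omega|=\sqrt2J$ and $\mu=U-\Delta$. The unit-filling state becomes the polarized state $|0\rangle$, which has no excitations.

We define Eq. (1) on any lattice of $L$ sites. A configuration is a set $C$ of excited sites with no two adjacent. We write $y_C=\prod_{j\in C}y_j$, $n_C=\prod_{j\in C}n_j$ and $|C\rangle=y_C|0\rangle$. On a ring we also use

$$M_2=\sum_jn_jn_{j+2},\qquad M_3=\sum_jn_jn_{j+3},\qquad M_{22}=\sum_jn_jn_{j+2}n_{j+4}.$$

Our aim is to make the fidelity $\mathcal F(t)=|\langle0|e^{-iHt}|0\rangle|^2$ return to one at a prescribed period $T=2\pi/\omega$. We set

$$\epsilon=\Omega/\omega,\qquad\lambda=\epsilon^2 .$$

We take $\Omega,\omega>0$. The other signs follow by conjugating with $(-1)^N$ and reversing the sign of $H$.

At large detuning, second-order perturbation theory replaces the spin flips by $(\Omega^2/\mu)[H^+,H^-]$, a constrained XXZ chain [16,17]. On a ring, let $\mathcal T$ be the sum of all nearest-neighbor hops allowed by the blockade. A configuration admits $2(N-M_2)$ hops, so

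$$\mathcal L=2(N-M_2)-\mathcal T$$

is the graph Laplacian of the hopping. The on-site commutators in $[H^+,H^-]$ sum to $N-\sum_jP_{j-1}P_jP_{j+1}=4N-L-M_2$, and the neighboring ones sum to $\mathcal T$. Hence

$$[H^+,H^-]=-\mathcal L-L+6N-3M_2 . \tag{2}$$

To leading order, a quench from $|0\rangle$ populates the uniform superpositions of all configurations with a given $N$. The Laplacian annihilates these states, and the term $6N$ only shifts their spacing. The damping therefore comes from $-3M_2$. Canceling this term puts the effective model at a Rokhsar-Kivelson point [18]. Higher orders generate further hopping and also correct the initial state, so it is not evident that diagonal terms can continue to compensate. We now show that they can.

## III. REMOVING THE DAMPING WITH DENSITY INTERACTIONS

We consider finite lattices in which every ball of radius $R$ contains at most $b(1+R)^d$ sites. This covers rings, open chains, ladders and higher-dimensional arrays. Given diagonal operators $F_l=\sum_Cf_{l,C}\,n_C$, define

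$$H_k=\Omega(H^++H^-)+\omega\Big[N+\sum_{l=1}^k\lambda^lF_l+\lambda^{k+1}F'_{k+1}\Big], \tag{3}$$

where $F'_{k+1}$ keeps only the constant and one-body terms of $F_{k+1}$. Let $H_\infty$ be the Hamiltonian with the full series $\sum_{l\ge1}\lambda^lF_l$.

**Theorem 1.** There are diagonal operators $F_l$ with rational coefficients and the following properties. Apart from its constant term, each $F_l$ has a range and coefficients bounded independently of $L$.

(a) On each finite lattice the series converges for sufficiently small $\lambda$, and $e^{-iH_\infty T}|0\rangle=|0\rangle$. No other power series of diagonal operators starting at order $\lambda$ has this property.

(b) On a fixed lattice, evolution with $H_k$ gives

$$1-\mathcal F(T)=4\pi^2\epsilon^{4k+8}\sum_{|C|=2}f_{k+1,C}^2+O(\epsilon^{4k+10}). \tag{4}$$

(c) For each $k\ge0$ there are constants $\gamma$ and $\epsilon_0>0$, depending only on $k$, $b$ and $d$, such that for $\epsilon\le\epsilon_0$ and every integer $m\ge1$,

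$$1-\mathcal F(mT)\le\gamma\,m^2L\,\epsilon^{4k+8}. \tag{5}$$

(d) For the same $\epsilon$ and $m$, every local observable $O$, and $0\le t\le T$,

$$\big|\langle O\rangle_{t+mT}-\langle O\rangle_t\big|\le\gamma'\|O\|\,\epsilon^{2k+4}\,m\,\big[m+\ln(1/\epsilon)\big]^{d/2}. \tag{6}$$

The constant $\gamma'$ depends on $k$, $b$, $d$ and the diameter of the support of $O$, but not on $L$.

The proof, in Appendixes A and C, combines the Poincaré-Lindstedt removal of secular terms with a coupled-cluster ansatz [19]. Its key feature is that each cluster of excitations has exactly one resonant harmonic, and exactly one diagonal coupling acts on that harmonic.

Equation (6) should be compared with the size of the signal. During the first period the excitation density is

$$\langle n_j\rangle_t=4\epsilon^2\sin^2(\omega t/2)+O(\epsilon^4), \tag{7}$$

uniformly in $L$. This oscillation therefore keeps its amplitude and phase for

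$$m\ll\epsilon^{-4(k+1)/(d+2)}$$

periods, including in the thermodynamic limit. The exponent can be made as large as desired by increasing $k$.

On a ring with $L\ge8$, the first two terms are (Appendix B)

$$F_1=L-6N+3M_2, \tag{8}$$

$$F_2=3L-24N+15M_2+12M_3+4M_{22}. \tag{9}$$

Up to a constant, $H_0$ is thus the static model of Ref. [3], with $\mu=\omega-6\Omega^2/\omega$. The next member,

$$H_1=\Omega(H^++H^-)+\omega(1-6\lambda-24\lambda^2)N+\frac{3\Omega^2}{\omega}\sum_jn_jn_{j+2}+\text{const}, \tag{10}$$

lies in the hard-boson family of Ref. [20]. Equation (4) gives

$$1-\mathcal F(T)\simeq\begin{cases}36\pi^2L\,\epsilon^{8}&\text{for }H_0,\\[2pt]1476\pi^2L\,\epsilon^{12}&\text{for }H_1.\end{cases} \tag{11}$$

Retuning $\mu/\omega$ at order $\lambda$ cannot remove the first of these losses, because at that order it changes only the one-excitation amplitudes [Eq. (A5)]. A single additional coupling improves the revival by four powers of $\epsilon$.

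The protection is specific to the initial state. For $k\ge1$ on a fixed ring, Eqs. (2) and (8) give

$$e^{-iH_kT}=1+2\pi i\lambda\mathcal L+O(\epsilon^3).$$

A configuration with $h$ allowed hops therefore loses fidelity $4\pi^2h\epsilon^4$ in one period, to leading order, and dephases after a number of periods of order $\epsilon^{-2}$. Every configuration other than $|0\rangle$ and the Néel states has $h>0$.

## IV. EXACT SCARS AT FINITE OSCILLATION AMPLITUDE

Theorem 1 requires small $\epsilon$, and at finite range it leaves a residual error. Both restrictions can be lifted if off-diagonal terms are allowed. We use the embedding idea of Shiraishi and Mori [21] with local annihilators of Rokhsar-Kivelson type [18,22]. We choose them so that the reviving state is $|0\rangle$ and the Hamiltonian reduces to Eq. (10).

Take an even ring with $L\ge8$. Fix $0<\theta<\pi/2$ and write $c=\cos\theta$, $s=\sin\theta$. Define the two-layer PXP circuit

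$$W=e^{\theta Y_o}e^{\theta Y_e},\qquad Y_{e}=\sum_{j\ \rm even}(y_j-y_j^\dagger),\qquad Y_{o}=\sum_{j\ \rm odd}(y_j-y_j^\dagger). \tag{12}$$

On the bond $(j,j+1)$, let $e$ be the even site and $o$ the odd site. Let $e'=3e-2o$, the next even site on the side away from $o$. Set

$$Q_j=P_{j-1}P_jP_{j+1}P_{j+2}\big(\sigma_o^--c^{\,2-n_{e'}}\sigma_e^-\big), \tag{13}$$

$$H_{\rm ex}=\omega\,W^\dagger\Big[N-\theta^2\sum_jQ_j^\dagger(1+\theta h_j)Q_j\Big]W. \tag{14}$$

The $h_j$ are arbitrary Hermitian operators near $j$ that preserve the blockade and have uniformly bounded norm and range. A choice such as $h_j=y_{j+4}+y_{j+4}^\dagger$ breaks the conservation of $W^\dagger NW$. For $h_j=0$, every term of $H_{\rm ex}$ acts on at most seven consecutive sites.

Let $\Psi_n$ be the component of $\Psi=W|0\rangle$ with $N=n$, and define $|S_n\rangle=W^\dagger\Psi_n/\|\Psi_n\|$.

**Theorem 2.** For every such $L$, $\theta$ and $h_j$:

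(a) $H_{\rm ex}|S_n\rangle=n\omega|S_n\rangle$ for $n=0,\dots,L/2$. The polarized state lies in the span of these states, so $\mathcal F(mT)=1$ for all integers $m$.

(b) After a quench from $|0\rangle$, the density on each odd site is

$$\langle n_j\rangle_t=4s^2c^6\sin^2(\omega t/2). \tag{15}$$

(c) The half-ring entanglement entropy is at most $\ln64$ at all times during this quench. In $|S_n\rangle$ it is at most $\ln[64(n+1)]$.

(d) With $\theta=\epsilon$, $H_{\rm ex}$ differs from $H_1$ by a sum of finite-range terms of norm $O(\Omega^3/\omega^2)$ each, uniformly in $L$.

The proof is in Appendix D. At $\theta=\pi/6$, the density in Eq. (15) oscillates between $0$ and $27/64$ indefinitely. Perfect revivals of the polarized state are therefore compatible with a high density of excitations.

The annihilator term in Eq. (14) is essential. Without it every state would revive, and part (d) would fail.

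## V. STRUCTURE OF THE SCARRED TOWER

The polarized state has energy $(\omega L/2)\,s^2(1+c^4)$ under $H_{\rm ex}$. This lies an extensive distance from both eigenvalues $0$ and $\omega L/2$, so it corresponds to a finite inverse temperature. The same holds for $|S_n\rangle$ at any fixed $n/L\in(0,1/2)$.

**Theorem 3.** Fix $0<\theta<\pi/2$.

(a) The local observable $W^\dagger Q_j^\dagger Q_jW$ vanishes on all $|S_n\rangle$. In the Gibbs state of $H_{\rm ex}$ at any finite inverse temperature, its expectation value is bounded below by a positive constant independent of $L$.

(b) Fix a range $r$. For sufficiently large $L$, no sum $S^+$ of terms of range at most $r$ acts on the states $|S_n\rangle$ as the raising operator of a spin $L/4$.

The proof is in Appendix E. Part (a) shows that the tower violates eigenstate thermalization and that the quench from $|0\rangle$ never thermalizes, even after time averaging.

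Part (b) answers the su(2) question of Ref. [3] in the negative for this exact version of the scars. The tower does have a finite-range raising operator, but its matrix elements are not those of a spin. The first two have squared ratio $2(1-\kappa/L)$ with $\kappa>2$, whereas su(2) requires $\kappa=2$. In the PXP limit $\kappa\to3$, the number of sites excluded by one excitation. A related obstruction was noted for the towers of Ref. [14].

## VI. DISCUSSION AND OUTLOOK

The damping of the polarized-state revivals can be removed without driving. Density interactions alone suppress it to any order, and a finite-range completion eliminates it.

The leading interaction has a simple form in the optical lattice. With $n_i$ denoting the excitation on bond $(i,i+1)$, the boson number on site $i$ is $\nu_i=1+n_i-n_{i-1}$. In the bulk, the blockade then gives

$$U_1\sum_i\nu_i\nu_{i+1}=\text{const}-U_1N-U_1M_2 .$$

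A nearest-neighbor interaction $U_1=-6J^2/\omega$ thus supplies the coupling in Eq. (10), together with a shift of the detuning. It is repulsive for the negative detuning used in Ref. [3]. Such interactions occur in dipolar lattice gases [23]. In Rydberg arrays, the van der Waals tail provides $M_2$ directly.

For the experimental value $|\mu|=1.68|\Omega|$, the lowest-order relation gives $|\omega|\approx3.4|\Omega|$, $\epsilon\approx0.29$ and a next-nearest-neighbor coupling of magnitude about $0.9|\Omega|$. These numbers are only a guide. Higher orders are not negligible there, and we do not claim that this point lies within the range $\epsilon\le\epsilon_0$ of Theorem 1.

Our results concern the blockaded model and omit the corrections of order $J^2/U$ in the full Bose-Hubbard chain. We have not proved that the remaining eigenstates are thermal. We also do not know whether the series in Theorem 1(a) converges uniformly in $L$. If it does, density interactions alone would give an infinite lifetime in the infinite system.

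## APPENDIX A: CONSTRUCTION OF THE DENSITY INTERACTIONS

Set $\omega=1$ and $F=\sum_{l\ge1}\lambda^lF_l$. Rescaling amplitudes by powers of $\epsilon$ gives

$$N+\epsilon(H^++H^-)+F=\epsilon^N\tilde H\epsilon^{-N},\qquad\tilde H=N+H^++\lambda H^-+F. \tag{A1}$$

The physical amplitude of $|C\rangle$ is therefore $\epsilon^{|C|}$ times its amplitude in $\tilde\psi(t)=e^{-i\tilde Ht}|0\rangle$.

**Recursion.** The operators $y_j$ commute with one another. They satisfy $y_j^2=0$, and $y_iy_j=0$ for $i\sim j$. We write

$$\tilde\psi=e^{A}|0\rangle,\qquad A=\sum_Ca_C(t)\,y_C=\sum_{l\ge0}\lambda^lA_l,\qquad A(0)=0,$$

where the sum includes the empty set. Since $e^{-A}Ne^A=N+\sum_C|C|a_Cy_C$ and $[H^+,A]=0$, the Schrödinger equation is equivalent to

$$(i\partial_t-|C|)\,a_C=\delta_{|C|,1}+\langle C|e^{-A}(\lambda H^-+F)e^A|0\rangle. \tag{A2}$$

With $x=e^{-it}$ and $z=x-1$, the zeroth-order solution is $A_0=zH^+$.

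We have $e^{A_0}|0\rangle=\sum_Dz^{|D|}|D\rangle$, and so $e^{-A_0}n_Ce^{A_0}|0\rangle=z^{|C|}|C\rangle$. At order $l\ge1$, Eq. (A2) therefore reads

$$(i\partial_t-|C|)\,a_{l,C}=u_{l,C}+f_{l,C}\,z^{|C|}. \tag{A3}$$

The source $u_{l,C}$ depends only on $A_0,\dots,A_{l-1}$ and $F_1,\dots,F_{l-1}$.

Assume inductively that the coefficients of these $A$'s are rational polynomials in $x$ vanishing at $x=1$, and that these $F$'s are rational. Then $u_{l,C}$ is a rational polynomial in $x$. Only the harmonic $x^{|C|}$ is resonant in Eq. (A3), and its coefficient in $z^{|C|}$ is one. We choose

$$f_{l,C}=-[x^{|C|}]\,u_{l,C}, \tag{A4}$$

where $[x^q]$ extracts the coefficient of $x^q$. The right side of Eq. (A3) then has the form $\sum_{p\ne|C|}r_px^p$, and

$$a_{l,C}=\sum_{p\ne|C|}r_p\,\frac{x^p-x^{|C|}}{p-|C|}.$$

This is a rational polynomial vanishing at $x=1$, which closes the induction.

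On a finite lattice, the resulting series for $e^A|0\rangle$ is the Taylor series of $\tilde\psi(t)$ in $\lambda$, because it solves the same linear initial-value problem. Hence $\tilde\psi(2\pi)=|0\rangle$ to all orders.

If the coefficients first depart from Eq. (A4) at order $l$, by amounts $\delta_C$, integration of Eq. (A3) gives

$$\tilde\psi(2\pi)=|0\rangle-2\pi i\lambda^l\sum_C\delta_C|C\rangle+O(\lambda^{l+1}). \tag{A5}$$

Every diagonal operator has a unique expansion in the $n_C$, so this proves uniqueness.

**Locality.** We claim that there are radii $r_l$, independent of the lattice, with the following property. For nonempty $C$, the coefficients $a_{l,C}$ and $f_{l,C}$ vanish unless $\operatorname{diam}C\le r_l$, and depend only on the lattice within distance $r_l$ of $C$.

The claim holds for $l=0$. The source at order $l$ is built from vectors $e^{-A}Oe^A|0\rangle$, where $O$ is either $y_j^\dagger$ or a term $n_D$ of lower order. All terms of $A$ commute, so those whose support misses that of $O$ cancel. The others enter only at orders below $l$, and by induction they lie within a bounded distance of $O$. They create excitations only in that region, with amplitudes determined by a bounded neighborhood of it. This proves the claim.

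At bounded degree there are finitely many such neighborhoods, so the coefficients are uniformly bounded. By uniqueness, each $F_l$ has the symmetries of the lattice.

**Proof of Theorem 1(a).** Since $N+H^+=e^{-H^+}Ne^{H^+}$, we have $e^{-2\pi i(N+H^+)}=1$. For a complex diagonal operator $G=\sum_Cg_Cn_C$, the vector

$$\Phi(\lambda,G)=\lambda^{-1}\big[e^{-2\pi i(N+H^++\lambda H^-+\lambda G)}-1\big]|0\rangle$$

is therefore entire in $\lambda$ and the $g_C$. By Eq. (A5),

$$\Phi(0,G)=-2\pi i\sum_C(g_C-f_{1,C})|C\rangle .$$

This affine map is invertible. The analytic implicit function theorem gives a solution $G(\lambda)$ of $\Phi=0$ near $\lambda=0$. By uniqueness, $\lambda G(\lambda)=\sum_l\lambda^lF_l$. The series therefore converges, and its real coefficients make $H_\infty$ Hermitian.

**Proof of Theorem 1(b).** For $H_k$, Eq. (A5) applies at order $k+1$, with $\delta_C=-f_{k+1,C}$ for $|C|\ge2$ and $\delta_C=0$ otherwise. Restoring the factors $\epsilon^{|C|}$,

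$$e^{-2\pi iH_k}|0\rangle=\big[1+O(\epsilon^{2k+4})\big]|0\rangle+2\pi i\,\epsilon^{2k+4}\sum_{|C|=2}f_{k+1,C}|C\rangle+O(\epsilon^{2k+5}). \tag{A6}$$

The component orthogonal to $|0\rangle$ has squared norm $1-\mathcal F(T)$. The remainder in each two-excitation amplitude is $O(\epsilon^{2k+6})$, so Eq. (4) follows.

## APPENDIX B: THE FIRST TWO ORDERS

Let $\partial_jA$ be the coefficient of $y_j$ in $A$. Let $A_{[j]}$ collect the terms of $A$ that involve $j$ or one of its neighbors. Writing $e^A$ as a polynomial of degree one in $y_j$ gives

$$e^{-A}y_j^\dagger e^A|0\rangle=(\partial_jA)\,e^{-A_{[j]}}|0\rangle,\qquad e^{-A}n_je^A|0\rangle=y_j\,\partial_jA\,|0\rangle,$$

$$e^{-A}n_in_je^A|0\rangle=y_iy_j\,(\partial_i\partial_jA+\partial_iA\,\partial_jA)|0\rangle .$$

For $A_0=zH^+$, the first identity gives $u_{1,C}=(-1)^{|C|}\eta_C\,z^{|C|+1}$. Here $\eta_C$ counts the sites $j$ for which $C$ is contained in the set formed by $j$ and its neighbors. Since

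$$(i\partial_t-q)z^{q+1}=z^{q+1}+(q+1)z^q,$$

we obtain, on any lattice,

$$f_{1,C}=(-1)^{|C|}(|C|+1)\,\eta_C,\qquad a_{1,C}=u_{1,C}.$$

On a ring this is Eq. (8). Define $Y_2$, $Y_3$ and $Y_{22}$ by replacing $n$ with $y$ in $M_2$, $M_3$ and $M_{22}$. Then

$$A_1=zL+\alpha H^++\beta Y_2,\qquad\alpha=-3z^2,\qquad\beta=z^3 .$$

The second-order source is the linear change of $e^{-A}(H^-+F_1)e^A|0\rangle$ under $A_0\to A_0+\lambda A_1$. The contribution of $H^-$ is

$$\alpha\,(L-6zH^++3z^2Y_2)+\beta\,(2H^+-2zY_2-2zY_3)-z\beta\,(5Y_2-2zY_{22}).$$

The three groups come from the change in the one-body coefficient, the pair term in $\partial_jA$, and the pair terms in $A_{[j]}$, respectively. The contribution of $F_1$ is

$$-6(\alpha H^++2\beta Y_2)+3\big[(\beta+2z\alpha)Y_2+2z\beta Y_{22}\big].$$

Their sum is

$$-3z^2L+(20z^3+18z^2)H^+-(16z^4+27z^3)Y_2-2z^4Y_3+(2z^5+6z^4)Y_{22}.$$

Using $[x^q]z^p=(-1)^{p-q}\binom pq$, the resonant coefficients are $-3$, $24$, $-15$, $-12$ and $-4$. Equation (A4) then gives Eq. (9). The two-body sums in Eq. (4) are $9L$ for $k=0$ and $(15^2+12^2)L=369L$ for $k=1$, which gives Eq. (11).

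## APPENDIX C: BOUNDS UNIFORM IN SYSTEM SIZE

Set $\omega=1$ and drop the constant terms. We let all operators act on the full tensor product of spins, where they preserve the blockaded subspace. Write $H_k=N+\sum_aB_a(\epsilon)$.

By Appendix A there is a number $q$, depending only on $k$, $b$ and $d$, with the following properties. Each $B_a$ acts on at most $q$ sites and has diameter at most $q$. Each site belongs to at most $q$ terms. For complex $|\epsilon|\le1$, we have $\|B_a\|\le q|\epsilon|$ and $\|\partial_\epsilon B_a\|\le q$. Below, $\gamma_1,\gamma_2,\dots$ are independent of $L$.

**Local expansion.** Let $O$ act on at most $q$ sites, and let $0\le t\le2\pi$. Expand $e^{iH_kt}Oe^{-iH_kt}$ in time-ordered nested commutators, in the interaction picture of $N$. Conjugation by $e^{iNt}$ changes neither norms nor supports. The $i$th commutator involves at most $q^2i$ terms, so the order-$p$ contribution has norm at most

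$$\|O\|\,(2q|\epsilon|)^p\,q^{2p}\,p!\,\frac{(2\pi)^p}{p!}\le2^{-p}\|O\|\qquad\text{for }|\epsilon|\le\epsilon_0=\frac1{8\pi q^3}. \tag{C1}$$

It is supported within distance $pq$ of $O$.

In particular, $\langle n_j\rangle_t$ extends to a uniformly bounded analytic function on this disk. It is even in $\epsilon$, by conjugation with $(-1)^N$, and its second-order term is $\epsilon^2|z|^2$. Cauchy's estimate gives Eq. (7).

**Proof of Theorem 1(c).** Let $\mathcal U(\epsilon)=e^{-2\pi iH_k}$ and

$$\mathcal G=i\,\mathcal U^{-1}\partial_\epsilon\mathcal U=\sum_a\int_0^{2\pi}\!dt\;e^{iH_kt}(\partial_\epsilon B_a)e^{-iH_kt}.$$

The function

$$D(\epsilon)=\langle0|\mathcal G^2|0\rangle-\langle0|\mathcal G|0\rangle^2$$

is entire. Expand both factors of $\mathcal G$ as in Eq. (C1). Operators with disjoint supports are uncorrelated in the product state $|0\rangle$. For $|\epsilon|\le\epsilon_0$ we therefore have

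$$|D(\epsilon)|\le\gamma_1L\sum_{p,p'\ge0}(1+p+p')^d\,2^{-p-p'}=\gamma_2L .$$

For real $\epsilon$, $D$ is the squared norm of the part of $\mathcal G|0\rangle$ orthogonal to $|0\rangle$. By Eq. (A6), this part is $O(\epsilon^{2k+3})$ on each fixed lattice. Thus $D$ has a zero of order at least $4k+6$ at the origin, and the Schwarz lemma gives

$$|D(\epsilon)|\le\gamma_2L\,(|\epsilon|/\epsilon_0)^{4k+6}.$$

The curve $\epsilon\mapsto\mathcal U(\epsilon)|0\rangle$ starts at $|0\rangle$. Its speed in the Fubini-Study distance $\arccos|\langle\phi|\phi'\rangle|$ is $\sqrt D$. The distance from $\mathcal U|0\rangle$ to $|0\rangle$ is therefore at most $\gamma_3\sqrt L\,\epsilon^{2k+4}$. Unitary invariance and the triangle inequality give

$$\arccos|\langle0|\mathcal U^m|0\rangle|\le\gamma_3\,m\sqrt L\,\epsilon^{2k+4}, \tag{C2}$$

which implies Eq. (5).

**Proof of Theorem 1(d).** We use a light-cone argument, as in earlier bounds on scar lifetimes [24]. The Lieb-Robinson bound [25] has the following standard consequence. Suppose two Hamiltonians have terms of uniformly bounded norm and range, and these terms coincide within distance $R$ of a local operator $O$. Then their Heisenberg evolutions of $O$ differ in norm by at most $\gamma_4\|O\|e^{\gamma_4|t|-R/\gamma_4}$.

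Apply this to $H_k$ on the full lattice and to the Hamiltonian (3) constructed for the ball of radius $R$ around $O$. By the locality claim of Appendix A, their terms coincide except within a bounded distance of the ball's boundary. Choose $R=\gamma_5[m+\ln(1/\epsilon)]$ with $\gamma_5$ sufficiently large. The error from restricting to the ball is then at most $\gamma_6\|O\|\epsilon^{2k+4}$ at both times $t$ and $t+mT$.

The ball obeys the same volume-growth bound as the full lattice, so Eq. (C2) applies to it with $L\le b(1+R)^d$. Expectation values of $O$ in two pure states differ by at most $2\|O\|$ times their Fubini-Study distance. This gives Eq. (6).

## APPENDIX D: PROOF OF THEOREM 2

The gate $e^{\theta(y_j-y_j^\dagger)}$ rotates site $j$ by $\theta$ if both neighbors are empty, and otherwise acts trivially. Gates in the same layer commute.

Let $N_e$ and $N_o$ count excitations on the two sublattices, and let $M_e=\sum_{j\,\rm even}n_jn_{j+2}$. After the first layer, the number of odd sites with two empty neighbors is $L/2-2N_e+M_e$. Hence

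$$\langle C|\Psi\rangle=s^{N}c^{\,L-3N_e-N_o+M_e}, \tag{D1}$$

with all quantities evaluated on $C$. These amplitudes are positive, so $\Psi_n\ne0$ for $0\le n\le L/2$.

**(a)** Let $C$ be empty on sites $j-1,\dots,j+2$. Equation (D1) gives

$$\langle C\cup\{o\}|\Psi\rangle=c^{\,2-n_{e'}}\langle C\cup\{e\}|\Psi\rangle ,$$

so $Q_j\Psi=0$. Since $Q_j$ lowers $N$ by exactly one, it annihilates each $\Psi_n$ separately. The eigenvalue equation follows from Eq. (14). Moreover $|0\rangle=\sum_nW^\dagger\Psi_n$, so

$$e^{-iH_{\rm ex}t}|0\rangle=W^\dagger e^{-i\omega tN}W|0\rangle, \tag{D2}$$

which has period $T$.

**(b)** For odd $j$, the operator $n_j$ commutes with the even layer, so the last layer in Eq. (D2) can be ignored. After the first layer, both neighbors of $j$ are empty with probability $c^4$. In that case site $j$ undergoes a rotation, a phase $e^{-i\omega tn_j}$, and the inverse rotation. Its excitation amplitude is then $sc\,(e^{-i\omega t}-1)$. Otherwise it stays empty. This gives Eq. (15).

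**(c)** In each layer, one gate crosses each of the two cuts, and that gate has operator Schmidt rank two. The first layer applied to $|0\rangle$ gives a product state, so $\Psi$ has Schmidt rank at most $4$. Applying $W^\dagger$ multiplies the rank by at most $16$. The phase $e^{-i\omega tN}$ leaves the rank unchanged, while projection onto $N=n$ multiplies it by at most $n+1$.

**(d)** Since the $y_j$ commute, $[Y_o,Y_e]$ conserves $N$. It therefore drops out of $W^\dagger NW$ at second order, leaving

$$W^\dagger NW=N+\theta(H^++H^-)-\theta^2[H^+,H^-]+O(\theta^3).$$

At $\theta=0$ we have $\sum_jQ_j^\dagger Q_j=\mathcal L$. By Eqs. (2) and (8),

$$H_{\rm ex}/\omega=N+\theta(H^++H^-)+\theta^2F_1+O(\theta^3).$$

Each local term is analytic in $\theta$ and has bounded support. Applying Taylor's theorem to each term gives the uniform bound on the remainder.

Finally, $Q_j^\dagger Q_j$ acts on the five sites $e-2,\dots,e+2$ and is diagonal on the outer two. Conjugation by the odd layer leaves this support unchanged, and the even layer adds one site on each side. The terms $W^\dagger n_jW$ act on at most five sites. This proves the seven-site range for $h_j=0$.

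## APPENDIX E: PROOF OF THEOREM 3

**(a)** The observable vanishes on the tower because $Q_j\Psi_n=0$. For the Gibbs state, conjugate by $W$. Let $H'=WH_{\rm ex}W^\dagger$, and let $\rho\propto e^{-\beta H'}$ on the blockaded subspace.

For each allowed pattern $w$ on sites $j-1,\dots,j+2$, define a local operator $B_w$. It projects onto $w$, removes the excitations in this window, and excites the site $o$. Then

$$\sum_wB_w^\dagger Q_j^\dagger Q_jB_w=1$$

on the blockaded subspace.

We use Araki's theorem [26]: for a bounded finite-range interaction on a chain and a local operator $B$, the norm $\|e^{\beta H'/2}Be^{-\beta H'/2}\|$ is bounded independently of $L$ for each real $\beta$. A ring is covered by folding it into a chain. Let $\Gamma$ be a common bound for the $B_w$. Since

$$B_w\rho^{1/2}=\rho^{1/2}\,e^{\beta H'/2}B_we^{-\beta H'/2}$$

on the blockaded subspace, and there are eight patterns, the Hilbert-Schmidt norms satisfy

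$$1=\sum_w\|Q_jB_w\rho^{1/2}\|_2^2\le8\Gamma^2\,\mathrm{Tr}(\rho\,Q_j^\dagger Q_j).$$

**(b)** Let $\varphi(C)=c^{-L}\langle C|\Psi\rangle$, $\varphi_n=c^{-L}\Psi_n$ and $Z_n=\|\varphi_n\|^2$. Thus $\varphi_0=|0\rangle$. The ratio $\varphi(C\cup\{j\})/\varphi(C)$ depends only on $j$ and $n_{j\pm2}$. Weighting $y_j$ by this ratio and summing over $j$ gives a finite-range operator that maps $\varphi_n$ to $(n+1)\varphi_{n+1}$. Its conjugate by $W$ is the raising operator mentioned in Sec. V.

Now let $S^+$ be any finite-range operator with $S^+|S_n\rangle=m_n|S_{n+1}\rangle$ and $m_0\ne0$. Then $O=WS^+W^\dagger$ has finite range, and

$$O\varphi_0=\alpha_0\varphi_1,\qquad O\varphi_1=\alpha_1\varphi_2$$

for some $\alpha_0$ and $\alpha_1$.

Choose sites $i$ and $j$ farther apart than both $2$ and the range of $O$. A term of $O$ can touch at most one of them, so

$$\langle\{i,j\}|O|\varphi_1\rangle=\varphi(\{i\})\langle\{j\}|O|0\rangle+\varphi(\{j\})\langle\{i\}|O|0\rangle=2\alpha_0\,\varphi(\{i,j\}).$$

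Hence $\alpha_1=2\alpha_0$, and $|m_1/m_0|^2=4Z_2/Z_1^2$.

By Eq. (D1), a single excitation has weight $u=s^2c^{-6}$ on an even site and $v=s^2c^{-2}$ on an odd site. Pair weights factorize, with two exceptions: adjacent pairs are forbidden, and even sites at distance two carry an extra factor $c^2$. Therefore

$$Z_1=\frac L2(u+v),\qquad Z_1^2-2Z_2=\frac L2(u^2+v^2)+2Luv+Ls^2u^2 .$$

It follows that

$$\left|\frac{m_1}{m_0}\right|^2=2\Big(1-\frac\kappa L\Big),\qquad\kappa=2+\frac{4(uv+s^2u^2)}{(u+v)^2}>2 .$$

A spin $L/4$ has $|m_n|^2=(n+1)(L/2-n)$, which requires $\kappa=2$. This is a contradiction.

---

[1] H. Bernien *et al.*, Nature **551**, 579 (2017).

[2] C. J. Turner, A. A. Michailidis, D. A. Abanin, M. Serbyn, and Z. Papić, Nat. Phys. **14**, 745 (2018).

[3] G.-X. Su *et al.*, Observation of many-body scarring in a Bose-Hubbard quantum simulator, Phys. Rev. Res. **5**, 023010 (2023).

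[4] A. Daniel *et al.*, Bridging quantum criticality via many-body scarring, arXiv:2301.03631.

[5] A. Hudomal *et al.*, Driving quantum many-body scars in the PXP model, Phys. Rev. B **106**, 104302 (2022).

[6] F. Perciavalle, F. Plastina, and N. Lo Gullo, Floquet-engineered fidelity revivals in the PXP model, arXiv:2602.02673.

[7] S. Roy, B. Mukherjee, K. Sengupta, and A. Sen, Dressed Floquet scars from protected zero modes in a Rydberg chain, arXiv:2606.15605.

[8] E. Parra Verde, K. P. Mours, J. Zeiher, A. Hudomal, and J. C. Halimeh, Engineering quantum many-body scars through lattice geometry, arXiv:2605.05296.

[9] T. Yan and W. Li, Nonthermal dynamics of Rydberg atom chains with constrained four-body interactions, arXiv:2608.20233.

[10] C.-J. Lin and O. I. Motrunich, Phys. Rev. A **95**, 023621 (2017).

[11] J. H. Robertson, R. Senese, and F. H. L. Essler, Decay of long-lived oscillations after quantum quenches in gapped interacting quantum systems, arXiv:2307.04466.

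[12] S. Choi *et al.*, Phys. Rev. Lett. **122**, 220603 (2019).

[13] K. Omiya and M. Müller, Quantum many-body scars in bipartite Rydberg arrays originate from hidden projector embedding, arXiv:2203.00658.

[14] T. Iadecola and M. Schecter, Phys. Rev. B **101**, 024306 (2020).

[15] S. Sachdev, K. Sengupta, and S. M. Girvin, Phys. Rev. B **66**, 075128 (2002).

[16] F. C. Alcaraz and R. Z. Bariev, An exactly solvable constrained XXZ chain, arXiv:cond-mat/9904042.

[17] R. Verresen, A. Vishwanath, and F. Pollmann, Stable Luttinger liquids and emergent U(1) symmetry in constrained quantum chains, arXiv:1903.09179.

[18] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).

[19] F. Coester and H. Kümmel, Nucl. Phys. **17**, 477 (1960).

[20] P. Fendley, K. Sengupta, and S. Sachdev, Phys. Rev. B **69**, 075106 (2004).

[21] N. Shiraishi and T. Mori, Phys. Rev. Lett. **119**, 030601 (2017).

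[22] I. Lesanovsky, Phys. Rev. Lett. **106**, 025301 (2011).

[23] S. Baier *et al.*, Science **352**, 201 (2016).

[24] C.-J. Lin, A. Chandran, and O. I. Motrunich, Phys. Rev. Res. **2**, 033044 (2020); M.-Y. Mao, Z. Sun, and W.-L. You, arXiv:2602.21962.

[25] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, Y. Ogata, and R. Sims, J. Stat. Phys. **124**, 1 (2006).

[26] H. Araki, Commun. Math. Phys. **14**, 120 (1969).
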